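\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\dyck}{\textup{\textsc{Dyck}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\clip}{clip}

\title{The Quantum Speedup for the Dyck Language\\ Ends at Depth $\log^{3/2} n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $\dyck_{k,n}$, the problem of deciding whether a word of $n$ parentheses is balanced and has depth at most $k$. Ambainis et al.\ gave a quantum algorithm with $o(n)$ queries for $k=o(\log n/\log\log n)$, and a lower bound of $\Omega(n^{1-\epsilon})$ for $k=c_\epsilon\log n$.

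We determine the logarithm of the quantum speedup, up to constants, at every depth. For $k\ge\log n$ the quantum query complexity is $n\cdot 2^{-\Theta(\log^3 n/k^2)}$, up to a constant factor. Hence there is a polynomial speedup exactly when $k=O(\log n)$, and the complexity is $\Theta(n)$ exactly when $k=\Omega(\log^{3/2}n)$.

As a consequence, connectivity in the $n\times n$ grid needs $\Omega(n^{1.5}/\log^{3/4}n)$ quantum queries in the directed case and $\Omega(n^2/\log^{3/2}n)$ in the undirected case.
\end{abstract}

\section{Introduction}

We study how deeply parentheses can be nested before quantum algorithms lose their advantage in checking them.

\textbf{Dyck languages of bounded depth.}
The problem $\dyck_{k,n}$ asks whether a word of even length $n$ is a balanced sequence of parentheses with depth at most $k$. Classically it needs $\Theta(n)$ queries for every $k\ge1$. For constant $k$ the language is star-free, so $\tilde O(\sqrt n)$ quantum queries suffice by a theorem of Aaronson, Grier and Schaeffer \cite{AGS}, who asked what happens when $k$ grows.

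Ambainis et al.\ \cite{ABI} gave an upper bound of $O(\sqrt n(\log n)^{0.5k})$, and a lower bound of $\Omega(c^k\sqrt n)$ for $k\le\log n$ and some $c>1$. They also proved a lower bound of $\Omega(n^{1-\epsilon})$ at depth $c_\epsilon\log n$. Their construction has $c_\epsilon=2^{\Theta(1/\epsilon)}$, and it gives a linear bound only at depth $n^{\Omega(1)}$. Independently, Buhrman, Patro and Speelman \cite{BPS} obtained a lower bound of $n^{1-o(1)}$ for $k=\omega(\log n)$.

Later, Cornelissen \cite{Cor} gave an $O(\sqrt{n\log n})$ algorithm for $k=3$. Lee and Santha \cite{LS} improved the upper bound for general aperiodic monoids, but for Dyck languages of logarithmic depth their bound is also the trivial one. To our knowledge, it was open whether an $o(n)$ algorithm exists at depth $\kappa\log n$ for every constant $\kappa$, and whether any polylogarithmic depth forces $\Omega(n)$ queries.

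\textbf{Our results.}
Both questions have a positive answer, and the two bounds meet.

\begin{theorem}\label{t:main}
There are constants $c,C>0$ such that for all even $n\ge2$ and all $k\ge1$,
\[
c\,n\,2^{-CD}\le Q(\dyck_{k,n})\le C\,n\,2^{-cD},
\qquad\text{where } D=\min\Big\{\log n,\ \frac{\log^3n}{k^2}\Big\}.
\]
\end{theorem}

In particular:
\begin{itemize}
\item $Q(\dyck_{k,n})=\Theta(n)$ if and only if $k=\Omega(\log^{3/2}n)$.
\item $Q(\dyck_{k,n})=n^{1-o(1)}$ if and only if $k=\omega(\log n)$. Thus the hypothesis in \cite{BPS} is necessary.
\item At depth $\kappa\log n$, for a constant $\kappa\ge1$, the complexity is $n^{1-\Theta(1/\kappa^2)}$. Thus the best possible $c_\epsilon$ in the theorem of \cite{ABI} is $\Theta(1/\sqrt\epsilon)$ as $\epsilon\to0$.
\end{itemize}
The constants $c$ and $C$ do not match. For $k=o(\log n)$ the theorem only says that the speedup is polynomial, and for small $k$ the earlier bounds are more precise.

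\textbf{Techniques.}
The algorithm is a recursively built solution of the dual adversary bound \cite{LMRSS}, as in quantum divide and conquer \cite{CKKSW}. Its cost depends on the input, as in the work of Belovs and Yolcu \cite{BY}. The main new step adds $2^\ell$ numbers at a small fraction of the obvious cost, provided that their prefix sums vary by much less than $\ell^{3/2}$. It uses a multiplicative cascade (see \cite{KP}) and integration by parts in the manner of Stein \cite{Stein}.

The lower bound uses the dyadic coordinates of the binary tree mechanism for differentially private counting \cite{DNPR,CSS}. That mechanism has maximum error of order $\log^{3/2}n$, which Bairaktari, Dahl and Larsen \cite{BDL} recently proved optimal. Our Lemma~\ref{l:denoise} is a statistical statement of a similar kind, but we do not use their theorem.

\textbf{Connectivity in grids.}
By embedding Dyck words into the $n\times n$ grid, Ambainis et al.\ proved lower bounds of $\Omega(n^{1.5-\epsilon})$ for directed and $\Omega(n^{2-\epsilon})$ for undirected connectivity. With Theorem~\ref{t:main}, the same embeddings lose only the factors $\log^{3/4}n$ and $\log^{3/2}n$ in place of $n^\epsilon$.

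\section{Definitions}

We write $\log$ for the logarithm to base 2 and $[\,\cdot\,]$ for the indicator of a condition. In the proofs, $O(\cdot)$ hides only absolute constants.

\textbf{Words.}
An opening parenthesis is encoded by $+1$ and a closing one by $-1$. For $x\in\{\pm1\}^n$, let $S(x)=\sum_jx_j$ be the \emph{balance}. Let $M(x)$ be the largest prefix sum, the empty prefix included, and let $M^-(x)=M(-x)$. The \emph{range} is $r(x)=M(x)+M^-(x)$. The range is subadditive under concatenation, and a substring has range at most that of the whole word. We have $\dyck_{k,n}(x)=1$ iff $S(x)=M^-(x)=0$ and $r(x)\le k$.

\textbf{Quantum query model.}
$Q(f)$ is the quantum query complexity of $f$ with error $1/3$. We use the following results.
\begin{itemize}
\item The maximum of $q$ values can be found with $O(\sqrt q)$ queries \cite{DH}.
\item The OR of $q$ bits, each computed by a bounded-error algorithm, can be computed with $O(\sqrt q)$ calls to these algorithms \cite{HMW}.
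\item Let $\Gamma\neq0$ be a real symmetric matrix with $\Gamma_{xx'}=0$ whenever $f(x)=f(x')$, and let $\Gamma^{(j)}_{xx'}=\Gamma_{xx'}[x_j\ne x'_j]$. Then $Q(f)=\Omega(\|\Gamma\|/\max_j\|\Gamma^{(j)}\|)$ \cite{Amb,LMRSS}.
\end{itemize}

\textbf{Costs and weights.}
A \emph{kernel} on a finite set $X$ of words of length $n$ is a function $X\times X\to\mathbb C$. Kernels are multiplied entrywise. Let $c,w\colon X\to[0,\infty)$. A kernel $K$ has \emph{cost} $c$ if there are vectors such that, for all $x,x'$,
\[
K(x,x')=\sum_{j:\,x_j\ne x'_j}\langle u_{x,j},v_{x',j}\rangle,\qquad
\sum_j\|u_{x,j}\|^2\le c(x),\quad \sum_j\|v_{x,j}\|^2\le c(x).
\]
A kernel $P$ has \emph{weight} $w$ if $P(x,x')=\langle u_x,v_{x'}\rangle$ with $\|u_x\|^2,\|v_x\|^2\le w(x)$. These are input-dependent versions of the filtered and the ordinary $\gamma_2$ norm.

\begin{theorem}[{\cite[Theorems 1.1 and 3.4]{LMRSS}}]\label{t:adv}
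For a possibly partial function $f$ with any finite input and output alphabets, the least constant cost of the kernel $[f(x)\ne f(x')]$ is $\Theta(Q(f))$.
\end{theorem}

We use three rules without further mention.
\begin{enumerate}
\item If $K_\omega$ has cost $c_\omega$, then $\int K_\omega\,d\mu(\omega)$ has cost $\int c_\omega\,d|\mu|(\omega)$, provided this is finite. The same holds for weights. For finite sums, take direct sums of the vectors. The general case follows because the feasible pairs $(K,c)$ form a closed convex cone in a finite-dimensional space.
\item If $P$ has weight $w$ and $K$ has cost (or weight) $c$, then $PK$ has cost (or weight) $wc$. For this, take tensor products.
\item If each $P_j$ has weight 1 and $1-P_j$ has cost $c_j$, then $1-\prod_jP_j$ has cost $\sum_jc_j$, by telescoping.
\end{enumerate}
For $f\colon X\to\R$ put $\Delta f(x,x')=f(x)-f(x')$. The kernels $e^{\ii\Delta f}$ and $[\Delta f=0]$ have weight 1, so $1-e^{\ii\Delta f}$ and $[\Delta f\ne0]$ have weight 2. For every constant $a$,
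\begin{equation}\label{e:diff}
\Delta f(x,x')=\big\langle (f(x)-a,\,1),\ (1,\,a-f(x'))\big\rangle
\quad\text{has weight}\quad 1+(f-a)^2 .
\end{equation}

\textbf{Phase cost.}
We say that $f\colon X\to\R$ has \emph{phase cost} $c$ if $1-e^{\ii\theta\Delta f}$ has cost $|\theta|^{1/4}c$ for every real $\theta$. By complex conjugation, it is enough to check $\theta>0$.

\begin{lemma}\label{l:phase}
Let $f$ and $f_1,f_2,\dots$ have phase costs $c$ and $c_1,c_2,\dots$.
\begin{enumerate}
\item[(a)] For real $a_j$, the function $a_0+\sum_{j\ge1}a_jf_j$ has phase cost $\sum_{j\ge1}|a_j|^{1/4}c_j$.
\item[(b)] Let $a>0$. The kernels $e^{-(a\Delta f)^2}$ and $1-\min\{a|\Delta f|,1\}$ have weight 1. If $F(t)$ is one of $1-e^{-t^2}$, $te^{-t^2}$, $t^2e^{-t^2}$, $\min\{|t|,1\}$, then $F(a\Delta f)$ has cost $O(a^{1/4})c$.
\item[(c)] If $f$ is integer-valued, then $[\Delta f\ne0]$ has cost $2c$.
\end{enumerate}
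\end{lemma}
\begin{proof}
Part (a) is the third rule. For (b), the functions $e^{-t^2}$ and $1-\min\{|t|,1\}$ are the characteristic functions of a Gaussian and of the density $(1-\cos\theta)/(\pi\theta^2)$. The other two choices of $F$ are Schwartz functions vanishing at 0. So in all four cases $F(t)=\int(1-e^{\ii\theta t})\,d\mu(\theta)$ with $\int|\theta|^{1/4}d|\mu|<\infty$. For (c), average $1-e^{\ii\theta\Delta f}$ over $\theta\in[-\pi,\pi]$.
\end{proof}

\textbf{Measurements.}
A \emph{measurement} assigns to each $x\in X$ a probability density (or a discrete distribution) $p_x$ on outcomes $\omega$. Its \emph{overlap} is the kernel $B(x,x')=\int\sqrt{p_x(\omega)p_{x'}(\omega)}\,d\omega$.

\begin{lemma}\label{l:measure}
Let $K$ have weight 2 and let $1-B$ have cost $c_0$. Suppose that, for every $\omega$, the restriction of $K$ to $\{x:p_x(\omega)>0\}$ has cost $c_\omega$. Then $K$ has cost $x\mapsto 2c_0(x)+\E_{\omega\sim p_x}c_\omega(x)$.
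\end{lemma}
\begin{proof}
Write $K=K(1-B)+\int\sqrt{p_x(\omega)}\sqrt{p_{x'}(\omega)}\,K\,d\omega$. Inside the integral, $K$ may be replaced by its restriction extended by zero. The factor in front of it has weight $x\mapsto p_x(\omega)$.
\end{proof}

\textbf{Haar coefficients.}
Let $b=2^\ell$ and $h=(h_0,\dots,h_{b-1})\in\R^b$. We write $\bar h$ for the mean of $h$, and $\bar h_I$ for its mean on $I$. We put $\osc(h)=\max_jh_j-\min_jh_j$ and use the normalized norm $\|h\|^2=\frac1b\sum_jh_j^2$.

Let $\cI$ be the set of dyadic subintervals of $\{0,\dots,b-1\}$ of length at least 2. For $I=\{a,\dots,a+m-1\}\in\cI$ with left half $I^-$ and right half $I^+$, define the \emph{Haar coefficient} and the \emph{tent}
\[
z_I(h)=\bar h_{I^+}-\bar h_{I^-},\qquad
\Lambda_I(t)=\tfrac2m\max\{0,\min\{t-a,\ a+m-t\}\}\in[0,1].
\]
Each $j$ lies in $\ell$ intervals of $\cI$, and $\Lambda_I(j)=0$ for integers $j\notin I$. Summation by parts and orthogonality give
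\begin{equation}\label{e:haar}
z_I(h)=\sum_{j=1}^{b-1}\Lambda_I(j)(h_j-h_{j-1}),\qquad
\|h-\bar h\|^2=\sum_{I\in\cI}\frac{|I|}{4b}\,z_I(h)^2 .
\end{equation}

\section{A quantum algorithm for $\dyck_{k,n}$}

We cut the word into $b=2^\ell$ blocks and compute its balance from the blocks, saving a constant factor over the obvious method. We then apply this recursively. The saving needs the maxima of the expensive blocks to differ by much less than $\ell^{3/2}$. To arrange this, we let the cost of a word grow like $e^{\lambda r}$, with $\lambda$ of order $\ell^{-3/2}$. A block whose range is much smaller than that of the word is then cheap, and all other blocks reach almost the same height. Over $(\log n)/\ell$ rounds we gain a factor $n^{1/\ell}$ and lose a factor $e^{O(\lambda k)}$.

\subsection{Adding the increments of a sequence with small oscillation}

Throughout this subsection, $h\colon X\to\R^b$ is such that every increment $y_j=h_j-h_{j-1}$, $1\le j<b$, has phase cost $c$. Let $s=h_{b-1}-h_0=\sum_jy_j$. By Lemma~\ref{l:phase}(a), the kernel $1-e^{\ii\Delta s}$ has cost $bc$. We first improve this when $h$ and $s$ are known up to an error much smaller than $\ell$.

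\begin{lemma}\label{l:cascade}
For every $\epsilon>0$ there are $C$ and $\ell_0$ with the following property. For $\ell\ge\ell_0$ and any fixed $\hat h\in\R^b$ and $\hat s\in\R$, the kernel $1-e^{\ii\Delta s}$ has cost
\[
\Big(\epsilon+C\,\frac{\err}{\ell^2}\Big)bc,\qquad\text{where }
\err(x)=\|h(x)-\bar h(x)-\hat h\|^2+(s(x)-\hat s)^2 .
\]
\end{lemma}

\begin{proof}
We multiply the increments by random numbers that have mean 1 but are usually tiny, and then correct the resulting error exactly.

\textbf{The multipliers.}
Let $\beta\ge1$ be a constant to be chosen, and let $\ell\ge16\beta^2$, so that $\eta=\beta/\sqrt\ell\le1/4$. Take independent uniform $U_I\in[-1,1]$ for $I\in\cI$, and put
\[
W=\prod_{I\in\cI}(1+\eta U_I\Lambda_I),\qquad
W_I=\prod_{I'\supsetneq I}(1+\eta U_{I'}\Lambda_{I'}).
\]
Telescoping from long to short intervals gives $W-1=\eta\sum_IU_I\Lambda_IW_I$. Let $W^*(j)$ be the largest of $W(j)$ and the numbers $W_I(j)$ with $I\ni j$. Note that $W^*(j)\ge1$.

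Read indices modulo $b$, put $y_0=0$, and take an independent uniform shift $\tau\in\Z_b$. Define the random kernels
\[
d_j=\Delta y_{j+\tau},\qquad N=\prod_{j\in\Z_b}e^{-W(j)^2d_j^2}.
\]
By Lemma~\ref{l:phase}(b), both $NW(j)d_j$ and $NW(j)^2d_j^2$ have cost $O(W(j)^{1/4})c$, and $1-N$ has cost $O(\sum_jW(j)^{1/4})c$.

\textbf{An exact identity.}
The kernel $P=-\ii\int_0^1e^{\ii t\Delta s}dt$ has weight 1, and
\begin{equation}\label{e:split}
1-e^{\ii\Delta s}=(1-e^{\ii\Delta s})(1-\E N)+P\cdot\Delta s\cdot\E N .
\end{equation}
To handle the last term, write
\[
\Delta s=\sum_jW(j)d_j-\eta\sum_IU_I\sum_t\Lambda_I(t)W_I(t)d_t .
\]
Multiply this by $N$ and take expectations. For uniform $U\in[-1,1]$ and smooth $\phi$, integration by parts gives $\E[U\phi(U)]=\frac12\E[(1-U^2)\phi'(U)]$. The function $W_I$ does not depend on $U_I$, and
\[
\frac{\partial N}{\partial U_I}=-2N\sum_jW(j)^2d_j^2\,\frac{\eta\Lambda_I(j)}{1+\eta U_I\Lambda_I(j)} .
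\]
Therefore
\begin{equation}\label{e:stein}
\Delta s\cdot\E N=\sum_j\E\big[NW(j)d_j\big]+\sum_j\E\big[NW(j)^2d_j^2\,\Delta f_j\big],
\end{equation}
where
\[
f_j=\sum_{t\in\Z_b}V_j(t)\,y_{t+\tau},\qquad
V_j(t)=\eta^2\sum_{I\ni j}\frac{(1-U_I^2)\Lambda_I(j)}{1+\eta U_I\Lambda_I(j)}\,\Lambda_I(t)W_I(t)
\quad(0\le t<b).
\]

\begin{claim}[Appendix~\ref{a:cascade}]\label{c:est}\leavevmode
\begin{enumerate}
\item[(a)] $\sum_j\E W(j)^{1/4}\le b\,e^{-\beta^2/1200}$.
\item[(b)] $\E W^*(j)^3\le4e^{\beta^2}$.
\item[(c)] For all values of the $U_I$ and all $\omega\in\frac{2\pi}b\Z$, both $\|V_j\|$ and $\big|\sum_{t\in\Z_b}(V_j(t)-V_j(t+1))e^{\ii\omega t}\big|$ are $O(\eta^2W^*(j))$.
\end{enumerate}
\end{claim}

\textbf{The weight of $\Delta f_j$.}
For all $t\in\Z_b$ we have $y_t=h_t-h_{t-1}+s[t=0]$. Put $\hat y_t=\hat h_t-\hat h_{t-1}+\hat s[t=0]$ and $\hat f_j=\sum_tV_j(t)\hat y_{t+\tau}$. The number $\hat f_j$ does not depend on $x$, so $\Delta f_j$ has weight $1+(f_j-\hat f_j)^2$ by \eqref{e:diff}. With $g=h-\bar h-\hat h$,
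\[
f_j-\hat f_j=\sum_t\big(V_j(t)-V_j(t+1)\big)g_{t+\tau}+V_j(-\tau)(s-\hat s).
\]
As a function of $\tau$, the first sum is a cyclic correlation. Parseval's identity and Claim~\ref{c:est}(c) give
\[
\E_\tau(f_j-\hat f_j)^2=O(\eta^4W^*(j)^2)\,\err .
\]

\textbf{The total cost.}
By \eqref{e:split} and \eqref{e:stein}, the kernel $1-e^{\ii\Delta s}$ has cost
\[
O(1)\sum_j\E\Big[W(j)^{1/4}\big(1+\eta^4W^*(j)^2\err\big)\Big]c
=O\Big(e^{-\beta^2/1200}+\beta^4e^{\beta^2}\frac{\err}{\ell^2}\Big)bc .
\]
Here we used $W(j)^{1/4}\le W^*(j)$ and Claim~\ref{c:est}(a,b). It remains to choose $\beta$ large in terms of $\epsilon$.
\end{proof}

Next we need to find $\hat h$. All Haar coefficients can be measured cheaply with noise $\sigma$ equal to a large multiple of $\sqrt\ell$. Used directly, they give an error of order $\sigma\sqrt\ell$. This is a large multiple of $\ell$, and we need a small one. The following classical lemma closes the gap when $\osc(h)$ is much smaller than $\sigma\ell$.

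\begin{lemma}[Appendix~\ref{a:denoise}]\label{l:denoise}
For every $\delta>0$ there is $C_\delta$ such that, for all $\ell\ge1$ and $\sigma>0$, there is an estimator with the following property. For every $h\in\R^b$, given the numbers $z_I(h)+\xi_I$ with independent $\xi_I\sim\mathcal N(0,\sigma^2)$, it returns $\hat h$ with
\[
\E\|h-\bar h-\hat h\|^2\le\delta\sigma^2\ell+C_\delta\,\sigma\osc(h).
\]
\end{lemma}

\begin{proposition}\label{p:sum}
For every $\epsilon>0$ there are $C$ and $\ell_0$ such that, for $\ell\ge\ell_0$, the kernel $1-e^{\ii\Delta s}$ has cost
\[
\Big(\epsilon+C\,\frac{\osc(h)}{\ell^{3/2}}\Big)bc .
\]
\end{proposition}
\begin{proof}
Measure $s$ and all $z_I(h)$ with independent Gaussian noise of standard deviation $\sigma=R\sqrt\ell$, where $R$ is a constant. The overlap is
\[
B=\exp\Big(-\frac{(\Delta s)^2+\sum_I(\Delta z_I)^2}{8\sigma^2}\Big)
=\E\exp\Big(\ii\Delta\Big(\zeta s+\sum_I\zeta_Iz_I\Big)\Big),
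\]
with independent $\zeta,\zeta_I\sim\mathcal N(0,1/(4\sigma^2))$. By \eqref{e:haar}, we have $\zeta s+\sum_I\zeta_Iz_I=\sum_j\theta_jy_j$, where $\theta_j=\zeta+\sum_I\zeta_I\Lambda_I(j)$ has variance at most $(\ell+1)/(4\sigma^2)\le R^{-2}$. So $1-B$ has cost $\sum_j\E|\theta_j|^{1/4}c\le R^{-1/4}bc$.

Given the outcome, let $\hat s$ be the measured value of $s$, and let $\hat h$ be the estimate of Lemma~\ref{l:denoise}. For every $x$,
\[
\E\err(x)\le\delta R^2\ell^2+C_\delta R\sqrt\ell\,\osc(h(x))+R^2\ell .
\]
For each outcome apply Lemma~\ref{l:cascade} with $\epsilon/4$, and call its constant $C'$. Lemma~\ref{l:measure} gives the cost
\[
\Big(2R^{-1/4}+\frac\epsilon4+C'\delta R^2+\frac{C'R^2}{\ell}+C'C_\delta R\,\frac{\osc(h)}{\ell^{3/2}}\Big)bc .
\]
Choose $R$, then $\delta$, then $\ell_0$, so that each of the first four terms is at most $\epsilon/4$.
\end{proof}

\subsection{Computing the balance and the height}

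\begin{proposition}\label{p:block}
For every $\epsilon>0$ there are $A$ and $\ell_0$ with the following property. Let $\ell\ge\ell_0$, $b=2^\ell$ and $\lambda=A/\ell^{3/2}$. Suppose that $S$, $M$ and $M^-$ have phase cost $Te^{\lambda r}$ on $\{\pm1\}^m$, for a number $T$. Then $S$ has phase cost $\epsilon bTe^{\lambda r}$ on $\{\pm1\}^{bm}$.
\end{proposition}
\begin{proof}
We bound the cost of $1-e^{\ii\theta\Delta S}$. Since $S$ is integer-valued, we may assume $0<\theta\le\pi$. Cut $x$ into $b$ blocks of length $m$, and let $S_j,M_j,r_j$ be the values of $S,M,r$ on block $j$. Put
\[
r^*=\max_jr_j\le r,\qquad c=Te^{\lambda r},\qquad c^*=Te^{\lambda r^*},\qquad
\rho=\gamma\ell^{3/2}/\theta,
\]
where $\gamma>0$ is a constant. Each of the first two steps is an application of Lemma~\ref{l:measure}.

\textbf{Step 1.}
Measure every $r_j$ with independent uniform noise in $[-\rho,\rho]$. The overlap is $\prod_j\big(1-\min\{|\Delta r_j|/(2\rho),1\}\big)$, and $r_j$ has phase cost $2c$. By Lemma~\ref{l:phase}(b), this step contributes
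\[
O(\rho^{-1/4})bc=O\big((\gamma\ell^{3/2})^{-1/4}\big)\,\theta^{1/4}bc .
\]
Fix an outcome $(\tilde r_j)$. Call block $j$ \emph{heavy} if $\tilde r_j\ge\max_t\tilde r_t-3\rho$, and \emph{light} otherwise. On inputs consistent with the outcome, heavy blocks have $r_j\ge r^*-5\rho$ and light blocks have $r_j\le r^*-\rho$.

\textbf{Step 2.}
Measure $S_j$ exactly for every light block. The overlap is the product of the kernels $[\Delta S_j=0]$. By Lemma~\ref{l:phase}(c) and the inequality $e^{-t}\le t^{-1/4}$, this step contributes
\[
O(e^{-\lambda\rho})bc=O\big((A\gamma)^{-1/4}\big)\,\theta^{1/4}bc .
\]
Fix an outcome. The balances of the light blocks are now constants.

\textbf{Step 3.}
Let $j_0<\dots<j_p$ be the heavy blocks. For $t\le p$, let
\[
h_t=\sum_{j<j_t}S_j+M_{j_t}
\]
be the greatest height that $x$ reaches in block $j_t$. For $p<t<b$ put $h_t=h_p$. For $1\le t\le p$,
\[
h_t-h_{t-1}=S_{j_{t-1}}-M_{j_{t-1}}+M_{j_t}+\text{const},
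\]
so all increments of $\theta h$ have phase cost $3\theta^{1/4}c^*$. Also $-M^-(x)+r_{j_t}\le h_t\le M(x)$ for $t\le p$, which gives $\osc(h)\le r-r^*+5\rho$.

Apply Proposition~\ref{p:sum} to $\theta h$ with a parameter $\epsilon'$, and call its constant $C'$. Since $(r-r^*)c^*\le c/\lambda$, the kernel $1-e^{\ii\theta\Delta(h_{b-1}-h_0)}$ has cost
\[
3\Big(\epsilon'+C'\,\frac{\theta(r-r^*+5\rho)}{\ell^{3/2}}\Big)\theta^{1/4}bc^*
\le3\Big(\epsilon'+\frac{\pi C'}A+5C'\gamma\Big)\theta^{1/4}bc .
\]
Finally, $S-(h_{b-1}-h_0)=M_{j_0}+S_{j_p}-M_{j_p}+\text{const}$ has phase cost $3c$.

Altogether, $1-e^{\ii\theta\Delta S}$ has cost
\[
O\Big(\epsilon'+C'\gamma+\frac{C'}A+(A\gamma)^{-1/4}+(\gamma\ell^{3/2})^{-1/4}+\frac1b\Big)\theta^{1/4}bc .
\]
Choosing $\epsilon'$, $\gamma$, $A$ and $\ell_0$ in this order makes the coefficient at most $\epsilon$.
\end{proof}

The recursion also needs $M$. For this we adapt maximum finding to phase costs.

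\begin{lemma}[Appendix~\ref{a:max}]\label{l:max}
If $f_1,\dots,f_q$ have phase cost $c$, then $\max_jf_j$ has phase cost $O(q^{5/6})c$.
\end{lemma}

Fix a power of two $q\ge2$ for which this bound is at most $qc/4$. Fix $A$ and $\ell_0\ge4$ from Proposition~\ref{p:block} with $\epsilon=1/(2q)$. These are absolute constants.

\begin{proposition}\label{p:rec}
Let $\ell=p\log q\ge\ell_0$ with $p$ an integer, and let $\lambda=A/\ell^{3/2}$. On words of length $q^t$, the function $S$ has phase cost $T_te^{\lambda r}$, and $M$ and $M^-$ have phase cost $qT_te^{\lambda r}$, where
\[
T_t=4\cdot2^{-t/p}q^t=4\,(q^t)^{1-1/\ell}.
\]
\end{proposition}
\begin{proof}
We use induction on $t$. By symmetry, it suffices to treat $S$ and $M$. On a single symbol, a kernel with zero diagonal has cost equal to the largest modulus of its entries. So for $t=0$ both functions have phase cost 2.

For $t<p$, Lemma~\ref{l:phase}(a) gives $S$ the phase cost $2q^t\le T_t$. For $t\ge p$, Proposition~\ref{p:block} with $b=q^p$ gives it the phase cost $\frac1{2q}\cdot q^p\cdot qT_{t-p}e^{\lambda r}=T_te^{\lambda r}$.

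For $M$ and $t\ge1$, cut the word into $q$ blocks, so that $M=\max_j\big(\sum_{j'<j}S_{j'}+M_j\big)$. Each term of the maximum has phase cost $2qT_{t-1}e^{\lambda r}$. By the choice of $q$, the function $M$ has phase cost $\frac12q^2T_{t-1}e^{\lambda r}\le qT_te^{\lambda r}$.
\end{proof}

\subsection{The algorithm for $\dyck_{k,n}$}

\begin{theorem}\label{t:upper}
There are constants $A_1,\ell_1$ such that for all even $n$, all $k\ge1$ and all real $\ell\ge\ell_1$,
\[
Q(\dyck_{k,n})=O\big(n^{1-1/\ell}\,2^{A_1k/\ell^{3/2}}\big).
\]
\end{theorem}
\begin{proof}
Round $\ell$ down to a multiple of $\log q$. Append copies of $(+1,-1)$ until the length is a power $n=q^t$, which preserves membership. These changes affect only the constants.

By Proposition~\ref{p:rec}, Lemma~\ref{l:phase}(c) and Theorem~\ref{t:adv}, there is a bounded-error algorithm $\textsc{Summary}_j$ that computes $(S,M,M^-)$ on words of length $q^j$ under the promise $r\le qk$. It uses $O(q^{j(1-1/\ell)}e^{\lambda qk})$ queries. We proceed as follows.
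\begin{enumerate}
\item For $j=1,\dots,t$, cut $x$ into blocks of length $q^j$. Use $\textsc{Summary}_j$ and the algorithm of \cite{HMW} to test whether some block has range above $k$. Take the majority of $O(t-j+1)$ runs, so that the error is at most $2^{j-t}/20$ when all blocks satisfy the promise. Reject if the answer is yes.
\item Run $\textsc{Summary}_t$ on $x$ with error at most $1/10$. Accept iff it reports $S=M^-=0$.
\end{enumerate}
If $r(x)\le k$, every call satisfies the promise, and the answer is correct with probability at least $4/5$. Otherwise, let $j\ge1$ be least such that some block of length $q^j$ has range above $k$. By subadditivity, all blocks of that length have range at most $qk$. So the test for this $j$ rejects with probability at least $19/20$.

Since $\ell\ge4$, the number of queries is
\[
\sum_{j=1}^tO\big((t-j+1)\,q^{(t-j)/2}\,q^{j(1-1/\ell)}e^{\lambda qk}\big)=O\big(n^{1-1/\ell}e^{\lambda qk}\big).\qedhere
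\]
\end{proof}

Now take $\ell=\max\{\ell_1,(2A_1k/\log n)^2\}$. Then $A_1k/\ell^{3/2}\le(\log n)/(2\ell)$, so the complexity is $O(n\,2^{-(\log n)/(2\ell)})$. Since $(\log n)/\ell=\Omega(D)$, this is the upper bound of Theorem~\ref{t:main}.

\section{A lower bound for $\dyck_{k,n}$}

As in \cite{ABI}, the hard task is to tell balance 0 from balance 2. The iterated counting function used there loses a factor of 2 at each level. We instead spread the partial balances smoothly over about $a$ values, which loses only a factor $1+O(1/a^2)$ at each level.

\begin{theorem}\label{t:lower}
For even $n$ and $k\ge32\log n$, we have $Q(\dyck_{k,n})=\Omega\big(n\,e^{-256\pi^2\log^3n/k^2}\big)$.
\end{theorem}
\begin{proof}
Let $L=\log n$, and assume that $n$ is large. Our negative instances will have nonzero balance, so the bound for one $k$ also holds for all larger $k$. We may therefore assume $k\le L^2$. Put $H=\lfloor k/16\rfloor\ge k/32$ and $a=\lfloor H/L\rfloor\ge1$. Let $b=2^\ell$ be the largest power of two with $8H(b+2)\le n$. Then $Hb=\Omega(n)$ and $\ell\le L$.

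\textbf{The instances.}
For $y\in\Z^b$ let $\sigma=\sum_jy_j$, and for $I\in\cI$ let $w_I=\sum_{j\in I^-}y_j$. The map $y\mapsto(\sigma,(w_I))$ is a bijection of $\Z^b$, because the sums over all dyadic intervals can be recovered from the top down. Each $j$ lies in at most $\ell$ of the left halves $I^-$, and each proper prefix of $\{0,\dots,b-1\}$ is a disjoint union of at most $\ell$ of them.

Call $y$ \emph{admissible} if $\sigma\in\{0,1\}$ and all $|w_I|\le a$. Its prefix sums then lie in $[-H,H]$, and $|y_j|\le2H$. An \emph{encoding} of $y$ is any word
\[
(+1)^{8H}\,B_0B_1\cdots B_{b-1}\,(-1)^{8H},
\]
padded to length $n$ with copies of $(+1,-1)$, in which $B_j$ has length $8H$ and exactly $4H+y_j$ symbols $+1$. At the ends of the blocks the height is within $2H$ of $8H$. Inside a block it moves by at most $6H$. So an encoding is a Dyck word of depth at most $16H\le k$ if $\sigma=0$, and it has balance 2 if $\sigma=1$.

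\textbf{The adversary matrix.}
Let $\Gamma_{xx'}=1$ if $x,x'$ are encodings with different values of $\sigma$ at Hamming distance 1, and let $\Gamma_{xx'}=0$ otherwise. Each $\Gamma^{(j)}$ is the matrix of a matching, so $\|\Gamma^{(j)}\|\le1$.

Let $\varphi$ be the positive unit eigenvector of the path on $\{-a,\dots,a\}$, extended by zero. It satisfies $\sum_w\varphi(w)\varphi(w+1)=\cos\alpha$, where $\alpha=\pi/(2a+2)$. For $\sigma\in\{0,1\}$, define a unit vector $\psi_\sigma$ as follows. For each admissible $y$ with sum $\sigma$, every encoding of $y$ gets the entry $\prod_I\varphi(w_I)/\sqrt{E(y)}$, where $E(y)$ is the number of encodings of $y$.

Consider the pairs in which a symbol of $B_j$ changes from $-1$ to $+1$. Fix $y$ and put $m=4H+y_j\in[2H,6H]$. The number of such pairs, divided by the two square roots, is
\[
(8H-m)\binom{8H}{m}^{1/2}\binom{8H}{m+1}^{-1/2}=\sqrt{(8H-m)(m+1)}\ge2H .
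\]
The change increases $w_I$ by one if $j\in I^-$, and it leaves the other $w_I$ unchanged. Summing over $(w_I)$ and over $j$ gives
\[
\|\Gamma\|\ge\psi_0^{T}\Gamma\psi_1\ge2Hb\,(\cos\alpha)^\ell .
\]
We have $\alpha\le\pi/4$, so $\cos\alpha\ge e^{-\alpha^2}$. Also $\alpha\le\pi L/(2H)\le16\pi L/k$. The theorem follows.
\end{proof}

For $k<32\log n$ we have $D\ge(\log n)/1024$, so the lower bound of Theorem~\ref{t:main} is trivial once $C\ge1024$. This completes the proof of Theorem~\ref{t:main}.

\section{Lower bounds for connectivity in grids}

Here the input is a subgraph of the grid on $\{0,\dots,n\}\times\{0,\dots,k\}$, given by one bit per edge. We must decide whether it has a path from $(0,0)$ to $(n,k)$. In the directed version, edges point towards larger coordinates.

\begin{theorem}
Let $n\ge k\ge2$. The directed problem needs $\Omega(\sqrt n\,k/\log^{3/4}k)$ quantum queries. If $k\ge\log^{3/2}n$, the undirected problem needs $\Omega(nk/\log^{3/2}n)$ quantum queries.
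\end{theorem}
\begin{proof}
We use the embeddings of \cite[Section 5]{ABI}. The first one reduces the OR of $t$ instances of $\dyck_{d,m}$ to the directed grid with sides $(d+1)(t-1)+m/2+1$ and $m/2+1$. For large $k$, take $m=2\lfloor k/2\rfloor$, $d=\lceil\log^{3/2}k\rceil$ and $t=\Theta(n/d)$ so that this grid fits into ours. Join its last corner to $(n,k)$ by a fixed path. By Theorem~\ref{t:main} and the composition theorem $Q(f\circ g)=\Theta(Q(f)Q(g))$ \cite{Rei}, the complexity is $\Omega(\sqrt t\,m)$. For bounded $k$, a single path already computes the AND of $n$ bits.

For the undirected case, take the vertices $(j,l)$ with $0\le j\le m$, $0\le l\le d$ and $j+l$ even. Join $(j-1,l)$ to $(j,l+x_j)$ whenever both exist. The edges between consecutive layers form a matching, so $(0,0)$ is connected to $(m,0)$ iff $\dyck_{d,m}(x)=1$. All possible edges can be drawn in a grid strip of width $O(d)$ and length $O(m)$. As in \cite{ABI}, we fold the strip with nested U-turns. It then fits into our grid if $d/k$ and $md/(nk)$ are below a small constant. So we can take $d=\Theta(\log^{3/2}n)$ and $m=\Theta(nk/d)$, and Theorem~\ref{t:main} gives $\Omega(m)$.
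\end{proof}

\section{Directions for future work}

\begin{enumerate}
\item \textbf{The constant in the exponent.} Does $k^2\log(n/Q(\dyck_{k,n}))/\log^3n$ converge when $\log n\ll k\ll\log^{3/2}n$? If so, what is the limit?
\item \textbf{Time complexity.} Theorem~\ref{t:upper} bounds only the number of queries. Can depth $\kappa\log n$ be handled in time $n^{1-\Omega(1/\kappa^2)}$?
\item \textbf{The undirected grid.} Theorem~\ref{t:main} shows that a single folded Dyck instance cannot give $\Omega(n^2)$. Is the complexity of the undirected $n\times n$ grid $o(n^2)$?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AGS} S.~Aaronson, D.~Grier, L.~Schaeffer. A quantum query complexity trichotomy for regular languages. FOCS 2019. arXiv:1812.04219.
\bibitem{Amb} A.~Ambainis. Quantum lower bounds by quantum arguments. \emph{J. Comput. Syst. Sci.} 64(4):750--767, 2002.
\bibitem{ABI} A.~Ambainis, K.~Balodis, J.~Iraids, K.~Khadiev, V.~K\c{l}evickis, K.~Pr\={u}sis, Y.~Shen, J.~Smotrovs, J.~Vihrovs. Quantum lower and upper bounds for 2D-grid and Dyck language. MFCS 2020. arXiv:2007.03402.
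\bibitem{BDL} K.~Bairaktari, M.~E.~Dahl, K.~G.~Larsen. The binary tree mechanism is optimal for differentially private continual counting. arXiv:2607.00876, 2026.
\bibitem{BY} A.~Belovs, D.~Yolcu. One-way ticket to Las Vegas and the quantum adversary. arXiv:2301.02003, 2023.
\bibitem{BPS} H.~Buhrman, S.~Patro, F.~Speelman. The quantum strong exponential-time hypothesis. arXiv:1911.05686, 2019.
\bibitem{CSS} T.-H.~H.~Chan, E.~Shi, D.~Song. Private and continual release of statistics. \emph{ACM Trans. Inf. Syst. Secur.} 14(3), 2011.
\bibitem{CKKSW} A.~M.~Childs, R.~Kothari, M.~Kovacs-Deak, A.~Sundaram, D.~Wang. Quantum divide and conquer. arXiv:2210.06419, 2022.
\bibitem{Cor} A.~Cornelissen. Quantum algorithms through graph composition. arXiv:2504.02115, 2025.
\bibitem{DH} C.~D\"urr, P.~H{\o}yer. A quantum algorithm for finding the minimum. arXiv:quant-ph/9607014, 1996.
\bibitem{DNPR} C.~Dwork, M.~Naor, T.~Pitassi, G.~N.~Rothblum. Differential privacy under continual observation. STOC 2010.
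\bibitem{HMW} P.~H{\o}yer, M.~Mosca, R.~de~Wolf. Quantum search on bounded-error inputs. ICALP 2003.
\bibitem{KP} J.-P.~Kahane, J.~Peyri\`ere. Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.} 22:131--145, 1976.
\bibitem{LMRSS} T.~Lee, R.~Mittal, B.~W.~Reichardt, R.~\v{S}palek, M.~Szegedy. Quantum query complexity of state conversion. FOCS 2011. arXiv:1011.3020.
\bibitem{LS} T.~Lee, M.~Santha. The quantum query complexity of the semigroup product problem. arXiv:2609.39974, 2026.
\bibitem{Rei} B.~W.~Reichardt. Reflections for quantum query algorithms. SODA 2011.
\bibitem{Stein} C.~M.~Stein. Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.} 9(6):1135--1151, 1981.
\end{thebibliography}

\appendix

\section{Proof of Claim~\ref{c:est}}\label{a:cascade}

\textbf{(a)}
For $|t|\le1/4$ we have $(1+t)^{1/4}\le1+t/4-t^2/16$. Hence
\[
\E W(j)^{1/4}\le\prod_{I\ni j}\big(1-\eta^2\Lambda_I(j)^2/48\big).
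\]
If $j$ is in the second or third quarter of $I$, then $\Lambda_I(j)\ge1/2$. Let $j$ be uniform, and consider the intervals $I\ni j$ of lengths $4,16,64,\dots$. The corresponding events depend on disjoint pairs of binary digits of $j$, so they are independent, and each has probability $1/2$. The average of the product is therefore at most $(1-\eta^2/384)^{\lfloor\ell/2\rfloor}\le e^{-\beta^2/1200}$.

\textbf{(b)}
The numbers $W_I(j)$ for $I\ni j$, ordered from long to short intervals and followed by $W(j)$, form a positive martingale. Since $\E(1+aU_I)^3=1+a^2$, Doob's maximal inequality gives
\[
\E W^*(j)^3\le(3/2)^3(1+\eta^2)^\ell\le4e^{\beta^2}.
\]

\textbf{(c)}
Write $W^*=W^*(j)$ and fix $I=\{a,\dots,a+m-1\}\ni j$. On the real interval $[a,a+m]$, each $\Lambda_{I'}$ with $I'\supsetneq I$ is affine with slope $\pm2/|I'|$. So on this interval $|(\ln W_I)'|\le1/m$ and $|(\ln W_I)''|\le1/m^2$. As $W_I(j)\le W^*$, the functions $W_I$, $W_I'$ and $W_I''$ are $O(W^*)$, $O(W^*/m)$ and $O(W^*/m^2)$ there.

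The function $g_I=\Lambda_IW_I$ is continuous on $\R$, vanishes outside $(a,a+m)$, and is $O(W^*)$. Its derivative has three jumps of size $O(W^*/m)$, and between them $g_I''=O(W^*/m^2)$. So $g_I'$ has total variation $O(W^*/m)$. It follows that
\[
\sum_{t\in\Z}|g_I(t)|=O(mW^*),\qquad
\sum_{t\in\Z}|g_I(t+1)-2g_I(t)+g_I(t-1)|=O(W^*/m).
\]
The sum in the claim vanishes if $e^{\ii\omega}=1$. Otherwise put $\rho=|1-e^{\ii\omega}|$. The two bounds give
\[
\rho\,\Big|\sum_{t=0}^{b-1}g_I(t)e^{\ii\omega t}\Big|=O(W^*)\min\Big\{m\rho,\frac1{m\rho}\Big\}.
\]
The left side equals $\big|\sum_{t\in\Z_b}(g_I(t)-g_I(t+1))e^{\ii\omega t}\big|$. We also have $\|g_I\|=O(W^*\sqrt{m/b})$.

Now $V_j$ is a combination of the $g_I$ with $I\ni j$, with coefficients in $[0,\frac43\eta^2]$. There is one such $I$ for each $m=2,4,\dots,b$. Over these $m$, both $\min\{m\rho,1/(m\rho)\}$ and $\sqrt{m/b}$ have sum $O(1)$. \qed

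\section{Proof of Lemma~\ref{l:denoise}}\label{a:denoise}

By scaling, assume $\sigma=1$. Let $\tilde z_I=z_I(h)+\xi_I$ be the observations. Let $\xi$ be a standard Gaussian, and let $0<\eta\le1/10$ be a constant to be chosen.

The idea is to compute corrections $G_I$ such that the corrected mean $\bar h_I+G_I$ moves up whenever the corrected means of the two halves of $I$ disagree. On average it cannot move far above $\max_jh_j$. So the halves usually almost agree, and then the corrections predict $z_I(h)$.

\textbf{The corrections.}
Put $G_I=0$ for singletons. For $I\in\cI$, put
\[
o_I=\tilde z_I+G_{I^+}-G_{I^-},\qquad
G_I=\tfrac12(G_{I^-}+G_{I^+})+\eta\big(|o_I|-\E|\xi|\big).
\]
These numbers depend only on the observations. For the analysis, let $H_I=\bar h_I+G_I$ and $e_I=H_{I^+}-H_{I^-}$. Then $o_I=e_I+\xi_I$, and
\[
H_I=\tfrac12(H_{I^-}+H_{I^+})+\eta\big(|e_I+\xi_I|-\E|\xi|\big).
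\]
The variables $H_{I^-}$, $H_{I^+}$ and $\xi_I$ are independent. As a function of them, $H_I$ has Lipschitz constants at most $0.6$, $0.6$ and $\eta$. The Efron--Stein inequality gives
\[
\Var H_I\le0.36(\Var H_{I^-}+\Var H_{I^+})+\eta^2.
\]
By induction $\Var H_I\le4\eta^2$, and so $\Var e_I\le8\eta^2$.

\textbf{The halves usually agree.}
Let $\psi(t)=\E|t+\xi|-\E|\xi|$. This function is even and vanishes at 0, and $\psi''$ is twice the Gaussian density. Hence $\psi(t)=\Omega(\min\{t^2,|t|\})$. Also $\psi(t)\le|t|$. The means $\mu_I=\E H_I$ satisfy
\begin{equation}\label{e:mu}
\mu_I=\tfrac12(\mu_{I^-}+\mu_{I^+})+\eta\,\E\psi(e_I).
\end{equation}
Since $\E\psi(e_I)\le\E|e_I|\le|\mu_{I^+}-\mu_{I^-}|+3\eta$, we get $\mu_I\le\max\{\mu_{I^-},\mu_{I^+}\}+3\eta^2$. So for the whole interval, $\mu_I$ is at most $\max_jh_j+3\eta^2\ell$. Unrolling \eqref{e:mu} shows that the same number equals $\bar h+\eta\sum_{I\in\cI}\frac{|I|}b\E\psi(e_I)$. Therefore
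\begin{equation}\label{e:psi}
\sum_{I\in\cI}\frac{|I|}b\,\E\psi(e_I)\le\frac{\osc(h)}\eta+3\eta\ell .
\end{equation}

\textbf{The estimator.}
Choose $T$ such that $2\,\E\max\{|\xi|-T,0\}^2\le\delta$, and let $\clip$ be the projection of $\R$ onto $[-T,T]$. Let $\hat h$ be the vector with mean zero and Haar coefficients $\hat z_I=\tilde z_I-\clip(o_I)$. Then
\[
|\hat z_I-z_I(h)|=|\xi_I-\clip(e_I+\xi_I)|\le\max\{|\xi_I|-T,0\}+\min\{|e_I|,2T\}.
\]
So $\E(\hat z_I-z_I(h))^2\le\delta+C_T\E\psi(e_I)$, where $C_T$ depends only on $T$. By \eqref{e:haar}, \eqref{e:psi} and $\sum_I|I|/b=\ell$,
\[
\E\|h-\bar h-\hat h\|^2\le\frac14\Big(\delta\ell+3C_T\eta\ell+\frac{C_T}\eta\osc(h)\Big).
\]
Choosing $\eta\le\delta/C_T$ finishes the proof. \qed

\section{Proof of Lemma~\ref{l:max}}\label{a:max}

Let $F=\max_jf_j$. For $\theta>0$, the functions $\theta f_j$ have phase cost $\theta^{1/4}c$ and maximum $\theta F$. So it suffices to show that $1-e^{\ii\Delta F}$ has cost $O(q^{5/6})c$.

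Take a uniform $\alpha\in[0,1)$. For $m\ge0$, let $f_{j,m}$ and $F_m=\max_jf_{j,m}$ be $f_j$ and $F$ rounded down to the grid $\alpha+2^{-m}\Z$. Let $d_{j,m}(x)$ be the distance from $f_j(x)$ to this grid. It is uniform on $[0,2^{-m-1}]$, and almost surely all these distances are positive.

\textbf{Rounding one function.}
Let $E=[\Delta f_{j,m}\ne0]$ and $A_t=\min\{2^t|\Delta f_j|,1\}$. By Lemma~\ref{l:phase}(b), $A_t$ has cost $O(2^{t/4})c$. The kernel $E$ has weight 2, and
\[
E=EA_m+\sum_{t\ge m}E\,(A_{t+1}-A_t).
\]
Suppose that term $t$ of the sum is nonzero at $(x,x')$. Then $|f_j(x)-f_j(x')|<2^{-t}$, and a grid point lies between these two values. So the term is unchanged when multiplied by $[d_{j,m}(x)<2^{-t}]\,[d_{j,m}(x')<2^{-t}]$, a kernel of weight $[d_{j,m}<2^{-t}]$. Summing a geometric series shows that $E$ has cost $O(d_{j,m}^{-1/4})c$.

\textbf{The rounded maximum.}
Apply \cite{DH} and Theorem~\ref{t:adv} to the maximum of the $q$ rounded values. This gives
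\[
[\Delta F_m\ne0]=\sum_j[\Delta f_{j,m}\ne0]\,P_j ,
\]
where $P_j$ has weight $w_j$ and $\sum_jw_j(x)=O(\sqrt q)$ for all $x$. Hence $[\Delta F_m\ne0]$ has cost
\[
c_m=O\big(\sqrt q\,\max_jd_{j,m}^{-1/4}\big)c.
\]
For every $x$,
\[
\E_\alpha\max_jd_{j,m}^{-1/4}\le\Big(\sum_j\E_\alpha d_{j,m}^{-3/4}\Big)^{1/3}=O(q^{1/3}2^{m/4}),
\]
so $\E_\alpha c_m=O(q^{5/6}2^{m/4})c$.

\textbf{Removing the rounding.}
We have
\[
1-e^{\ii\Delta F}=\big(1-e^{\ii\Delta F_0}\big)+\sum_{m\ge1}\big(e^{\ii\Delta F_{m-1}}-e^{\ii\Delta F_m}\big).
\]
Call the terms $K_0,K_1,\dots$. Since $F_m$ determines $F_{m-1}$, we have $K_m=K_m\,[\Delta F_m\ne0]$. The kernel $K_0$ has weight 2. For $m\ge1$ put $a=e^{\ii(F_m-F_{m-1})}$, so that $|1-a|\le2^{-m}$. Then
\[
K_m(x,x')=e^{\ii\Delta F_{m-1}(x,x')}\Big(\big(1-a(x)\big)+a(x)\big(1-\overline{a(x')}\big)\Big)
\]
has weight $2\cdot2^{-m}$. Thus $1-e^{\ii\Delta F}$ has cost $\sum_{m\ge0}2^{1-m}c_m$. Averaging over $\alpha$ gives the cost $O(q^{5/6})\sum_m2^{-3m/4}c=O(q^{5/6})c$. \qed

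\end{document}
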